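\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{quest}{Question}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\tb}{\operatorname{tb}}

\title{Which of Gompf's infinite order corks are Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Gompf's infinite order cork $C(r,s;m)$ admits a Stein structure if and only if $m<0$. In that case the structure can be chosen so that the cork twist is a contactomorphism. As a consequence, we obtain a contact $3$-manifold with infinitely many exotic contractible Stein fillings.
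\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a compact, contractible, smooth $4$-manifold and let $f$ be a diffeomorphism of $\partial C$. The pair $(C,f)$ is a \emph{cork} if $f$ fails to extend smoothly over $C$, and it has \emph{infinite order} if no nonzero power of $f$ extends. Homeomorphic closed simply connected $4$-manifolds always differ by regluing a cork by an involution \cite{CFHS96,Mat96}, and Akbulut and Matveyev showed that this cork may be taken to be Stein \cite{AM98}.

The first corks of infinite order are due to Gompf \cite{Gom17b,Gom17a}. They belong to the following family of oriented contractible manifolds. Throughout, $I=[-1,1]$.

\begin{defn}
Let $K\subset S^3$ be a knot with exterior $M$. The manifold $C(K;m)$ is obtained from $I\times M$ by attaching a $2$-handle along a meridian in $\{\frac12\}\times\partial M$, with framing $m$ relative to that torus. We write $T=\{0\}\times\partial M\subset\partial C(K;m)$, and $f$ denotes the twist on $T$ in the direction of the longitude. For the double twist knot $\kappa(r,-s)$ we write $C(r,s;m)=C(\kappa(r,-s);m)$.
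\end{defn}

Gompf proved that $(C(r,s;m),f)$ is an infinite order cork for all $r,s>0$ and $m\neq0$, and he asked whether any of these manifolds is Stein \cite{Gom17a}. Teng \cite{Ten26} recently showed by Kirby calculus that $C(1,1;-1)$ is Stein, as is an infinite family of satellite modifications of it. Teng also asked whether these examples are \emph{contact corks}, that is, whether the twist can be a contactomorphism of the Stein boundary. As far as we know, no other member of Gompf's family had been decided. We decide all of them.

\begin{thm}
Let $r,s>0$ and $m\ne0$. Gompf's cork $C(r,s;m)$ admits a Stein structure if and only if $m<0$, and in that case it is a contact cork. More generally:
\begin{enumerate}
\item For every knot $K$ and every $m<0$, the manifold $C(K;m)$ has a Stein structure for which every twist on $T$ is isotopic to a contactomorphism.
\item For every nontrivial two-bridge knot $K$ and every $m>0$, the manifold $C(K;m)$ has no Stein structure inducing its orientation.
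\end{enumerate}
\end{thm}

Since $C(K;-m)$ is $C(K;m)$ with the opposite orientation, each of Gompf's corks is Stein for exactly one of its two orientations.

To prove (1), we show that $I\times N$ is Stein for every taut sutured manifold $N$ with sutures on each boundary component (Theorem \ref{sutured}). We run a sutured hierarchy \cite{Gab83} backwards and attach one of Avdek's symplectic handles \cite{Avd21} at each step. In dimension three, hierarchies were used in this way to build tight contact structures by Honda, Kazez and Mati\'c \cite{HKM00}, and to build Reeb fields by Colin and Honda \cite{CH05}. For closed $N$, Liouville structures on $I\times N$ have been constructed from foliations \cite{Mas24}; these are never Stein.

To prove (2), we use Seiberg--Witten theory to bound the twisting of Legendrian curves on a bridge sphere for $K$. The boundary of $C(K;m)$ contains the knot exterior with both orientations, and in one of the two copies a sequence of bypasses violates the bounds. The method is modeled on the convex surface arguments of \cite{EH01,ENV13,CM20}, and the bookkeeping follows Hatcher and Thurston \cite{HT85}. Contractible manifolds without Stein structures were first found, by other means, by Mark and Tosun \cite{MT18}.

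Having the twist preserve the contact structure leads to the following consequences.

\begin{cor}
\leavevmode
\begin{enumerate}
\item[(a)] Each of Teng's modified corks has a Stein structure for which its twist is isotopic to a contactomorphism.
\item[(b)] For every $n$ there is a Stein $\Z^n$-cork on whose boundary $\Z^n$ acts by contactomorphisms.
\item[(c)] There is a contact structure on a hyperbolic homology sphere that has infinitely many contractible Stein fillings, all homeomorphic and no two diffeomorphic.
\end{enumerate}
\end{cor}

Infinite families of exotic Stein fillings were constructed in \cite{AEMS08}, and with $b_2=2$ in \cite{AY14}. Ozbagci \cite{Ozb26} recently found infinite families of rational homology ball fillings, distinguished by their fundamental groups. To our knowledge, (c) gives the first infinite family of contractible ones.

The theorem and part (a) answer Teng's question for suitably chosen Stein structures. We do not know whether these agree with the structures given by the Legendrian diagrams in \cite{Ten26}. We have also been unable to remove the two-bridge hypothesis from (2), although it covers all of Gompf's corks.

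\begin{quest}
Is there a nontrivial knot $K$ for which $C(K;m)$ is Stein for some $m>0$?
\end{quest}

\subsection{Organization of the paper}
Section \ref{background} collects the background. Part (1) of the theorem is proved in Section \ref{negative} and part (2) in Section \ref{positive}. The corollary is proved in Section \ref{families}.

\section{Gompf's corks and contact geometry in brief}\label{background}

\subsection{Gompf's theorem}
For $r,s>0$, the knot $\kappa(r,-s)$ is a nontrivial two-bridge knot, and $\kappa(1,-1)$ is the figure-eight knot. Thus the first assertion of the main theorem follows from (1) and (2). We use Gompf's result in the following form.

\begin{thrm}[{\cite[Theorems 1.2 and 1.5]{Gom17b}}]\label{gompf}
Let $C=C(r,s;m)$ with $r,s>0$ and $m\neq0$. There is a compact $4$-manifold $Z$ with $\partial Z=-\partial C$ such that the closed manifolds $X_k=C\cup_{f^k}Z$, $k\in\Z$, are pairwise nondiffeomorphic.
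\end{thrm}

For other knots $(C(K;m),f)$ need not be a cork; see \cite{RR17}.

\subsection{Weinstein domains and convex surfaces}
Every Weinstein domain can be deformed to a Stein domain with isotopic boundary contact structure \cite{CE12}, so we work with Weinstein structures. By moving the boundary inside the completion, we can make the Liouville form restrict to any prescribed contact form for the cooriented boundary contact structure. A Weinstein $2$-handle is attached along a Legendrian knot, with framing one less than the contact framing. Stabilizing the knot lowers its contact framing by one.

Let $F$ be a closed oriented surface, divided by a multicurve $\Gamma$ into regions $R_+$ and $R_-$. Call a $1$-form $\eta$ on $F$ \emph{adapted to $\Gamma$} if there is a function $u$, positive on $\operatorname{int}R_+$ and negative on $\operatorname{int}R_-$, such that
\begin{equation}\label{adapted}
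u\,d\eta+\eta\wedge du>0 .
\end{equation}
This says that $\eta+u\,dt$ is a contact form on $F\times\R$. The condition is unchanged when $\eta$ and $u$ are multiplied by the same positive function, and off $\Gamma$ it reads $d(\eta/u)>0$. By Stokes' theorem, it forces $\Gamma$ to meet every component of $F$.

We need three results of Giroux \cite{Gir91} about a closed surface $F$ in a contact $3$-manifold with contact form $\alpha$. First, $\alpha|_F$ determines the contact structure near $F$ up to isotopy. Second, $F$ is convex with dividing set $\Gamma$ exactly when $\alpha|_F$ is adapted to $\Gamma$. Third (\emph{flexibility}), in that case any other form adapted to $\Gamma$ is the restriction of a contact form after an isotopy of $F$.

For surfaces with Legendrian boundary we use the following facts from \cite[Section 3]{Hon00}. Twisting numbers compare the contact framing with the framing given by the surface.
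\begin{itemize}
\item A surface whose boundary components have twisting $-n_i\le0$ can be made convex rel boundary. The dividing set $\Gamma$ then has $2n_i$ endpoints on the $i$-th component. In a tight manifold it contains no null-homotopic circle.
\item (\emph{Legendrian realization.}) Let $c$ be a simple closed curve transverse to $\Gamma$ such that each component of the complement of $c$ meets $\Gamma$. Then $c$ can be made Legendrian, with twisting $-\frac12|c\cap\Gamma|$, by an isotopy of the surface rel boundary that preserves $\Gamma$.
\item Suppose that such a curve $c$ bounds a compressing disk, in a tight manifold, and that $|c\cap\Gamma|\geq4$. Then the disk provides a \emph{bypass} along a subarc of $c$ through three consecutive points of $c\cap\Gamma$. Pushing the surface across the bypass changes $\Gamma$ as in Figure \ref{bypass}, or as in its mirror image.
\end{itemize}

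\subsection{Twists that preserve a contact structure}
The following observation is well known.

\begin{lemma}\label{twist}
Give $(\R/\Z)^2\times[a,b]$ the contact form $d\theta+y\,d\varphi$. Every twist on the torus $(\R/\Z)^2$ is isotopic rel boundary to a diffeomorphism that preserves this form and is the identity near the boundary.
\end{lemma}

\begin{proof}
The map $(\theta,\varphi,y)\mapsto(\theta+A(y),\varphi+B(y),y)$ preserves the form when $A'+yB'=0$. Given $(i,j)\in\Z^2$, choose $B'$ with compact support in $(a,b)$ so that $\int B'=j$ and $\int yB'=-i$, and take $A(a)=B(a)=0$. Then $(A(b),B(b))=(i,j)$, so the map is the twist in the class $(i,j)$.
\end{proof}

\section{The corks with \texorpdfstring{$m<0$}{m<0} are Stein}\label{negative}

In this section $N$ is a compact oriented $3$-manifold with no closed components.

\begin{defn}
A $1$-form $\eta$ on $\partial N$ is \emph{realized} if $I\times N$, with corners rounded, has a Weinstein structure that induces the product orientation and whose Liouville form restricts to $\eta$ on $\{0\}\times\partial N$.
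\end{defn}

A positive multiple of a realized form is realized. By flexibility, if one form adapted to $\Gamma$ is realized, then they all are.

We regard a sutured manifold as a pair $(N,\Gamma)$, where $\Gamma$ divides $\partial N$ into $R_+$ and $R_-$ and is oriented as $\partial R_+$. It is \emph{taut} if $N$ is irreducible and $R_\pm$ are incompressible and minimize the Thurston norm in $H_2(N,\Gamma)$.

\begin{thrm}\label{sutured}
Let $(N,\Gamma)$ be a taut sutured manifold such that $\Gamma$ meets every component of $\partial N$. Then every form adapted to $\Gamma$ is realized. In particular, $I\times N$ is a Stein domain.
\end{thrm}

\subsection{Cutting and gluing along one surface}\label{cutglue}
Let $S\subset N$ be a connected, oriented, properly embedded surface with nonempty boundary $c$. Let $N'$ be $N$ cut along $S$. The boundary of $N'$ contains two copies $S_\pm$ of $S$, where $S_+$ is the copy whose orientation agrees with that of $\partial N'$.

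Suppose that $\eta$ is a $1$-form on $\partial N$ that is positive on $c$. After rescaling, $\eta=d\theta$ on a collar $c\times[-1,1]$ with coordinates $(\theta,x)$, in which $dx\wedge d\theta$ is positive. Choose a Weinstein structure on $S$ whose Liouville form $\beta$ equals $e^\rho d\theta$ near the boundary, for a collar coordinate $\rho\le0$. The surface $\partial N'$ is obtained by cutting $\partial N$ along $x=0$ and attaching $S_+$ to $c\times[0,1]$ and $S_-$ to $c\times[-1,0]$, with $\rho=\pm x$. We define the \emph{cut form} $\eta'$ on $\partial N'$ to be $\beta$ on $S_\pm$, to be $\eta$ outside the collar, and to be a positive multiple of $d\theta$ on the two half-collars, equal to $e^{|x|}d\theta$ near $x=0$.

\begin{prop}\label{glue}
If $\eta'$ is realized, then so is $\eta$.
\end{prop}

\begin{proof}
Let $W'=I\times N'$ realize $\eta'$, with boundary contact form $\alpha$, and put $F'=\{0\}\times\partial N'$. Since $d\beta$ is nondegenerate, the Reeb field is transverse to $F'$ near $S_\pm$. Its flow gives disjoint neighborhoods $S_\pm\times[-\epsilon,\epsilon]$ on which $\alpha=\beta\pm dy$, and near which $F'=\{y=0\}$. The form $d\eta'$ has opposite signs on $S_+$ and $S_-$ with respect to the orientation of $F'$, so the Reeb field points to opposite sides of $F'$ there. Hence $\partial_y$ points to the same side of $F'$ in both neighborhoods.

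Consider the handle
\[
H=S\times[-1,1]\times[-\epsilon,\epsilon],\qquad \lambda_H=\beta+2y\,dz+z\,dy ,
\]
where $z\in[-1,1]$. Its Liouville field is $X_\beta-z\partial_z+2y\partial_y$, where $X_\beta$ is the Liouville field of $\beta$. This field points inward along the faces $z=\pm1$, on which $\lambda_H$ restricts to $\beta\pm dy$. It points outward along the other faces. Attach these two faces to $S_\pm\times[-\epsilon,\epsilon]$, matching the Liouville flows, and round the corners by moving the boundary along the flow. Call the result $W$.

This is the handle attachment of \cite[Theorem 1.8]{Avd21}, and $W$ is again Weinstein. Indeed, if $\phi$ is a Morse function for which $X_\beta$ is gradient-like, then the Liouville field of $H$ is gradient-like for $\phi-z^2+y^2$. Each critical point of $\phi$ of index $k$ contributes a Weinstein handle of index $k+1$.

We have $N=N'\cup(S\times[-1,1])$. Because $\partial_y$ points to the same side of $F'$ at both ends of the handle, $W$ is diffeomorphic to $I\times N$, with $\{0\}\times\partial N$ corresponding to
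\[
F=\bigl(F'\setminus(S_+\cup S_-)\bigr)\cup\bigl(c\times[-1,1]\times\{0\}\bigr).
\]
The Liouville field is tangent to the hypersurface $\{y=0\}$, and $\lambda_H$ restricts to $\beta$ on it. So, also after rounding, the Liouville form restricts to a positive multiple of $d\theta$ on the annuli formed by the two half-collars and $c\times[-1,1]\times\{0\}$. On the rest of $F$ it restricts to $\eta$. Reparametrizing these annuli in the $x$-direction and rescaling, we see that $\eta$ is realized.
\end{proof}

Now suppose that $N$ has sutures $\Gamma$ transverse to $c$. The \emph{decomposition} of $(N,\Gamma)$ along $S$ is the sutured manifold $(N',\Gamma')$ whose region $R'_\pm$ is the union of $S_\pm$ with $R_\pm$ cut along $c$.

\begin{lemma}\label{cut}
If $\eta$ is adapted to $\Gamma$ and positive on $c$, then $\eta'$ is adapted to $\Gamma'$, up to an isotopy of $\Gamma'$.
\end{lemma}

\begin{proof}
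Take the collar thin enough that $\Gamma$ is transverse to each $c\times\{x\}$. Where $\eta=d\theta$, condition \eqref{adapted} says that $\partial_xu<0$. Choose a constant $A>e\max|u|$ and a nonincreasing function $\chi$ on $[0,1]$ that equals $1$ near $0$ and $0$ near $1$. On the two half-collars $\pm x\geq0$, put
\[
\tilde u=\bigl(1-\chi(|x|)\bigr)u\pm\chi(|x|)\,Ae^{-|x|}.
\]
The choice of $A$ gives $\partial_x\tilde u<0$ on both. Near $x=0$ the pair $(d\theta,\tilde u)$ is a positive multiple of $(e^{|x|}d\theta,\pm A)$. After rescaling, it therefore extends over $S_\pm$ as $(\beta,\pm A)$, which satisfies \eqref{adapted}. This gives a function $u'$ such that $(\eta',u')$ satisfies \eqref{adapted} on all of $\partial N'$.

On each segment $\{\theta\}\times[0,1]$, the function $u'$ is positive on a nonempty initial interval. This interval is the whole segment exactly when $(\theta,1)\in\operatorname{int}R_+$. The corresponding statement, with the signs exchanged, holds on $\{\theta\}\times[-1,0]$. Hence $\{\pm u'\geq0\}$ is isotopic to $R'_\pm$.
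\end{proof}

\subsection{Climbing the hierarchy}
We use the following form of Gabai's theorem. Boundary curves that lie in an annular suture, in Gabai's conventions, have been pushed slightly into $R_+$.

\begin{thrm}[{\cite[Theorem 4.2]{Gab83}}]\label{gabai}
A connected taut sutured manifold with nonempty boundary can be reduced to a product sutured manifold by finitely many decompositions, each along a connected surface $S$ with nonempty boundary that has the following property.
\begin{itemize}
\item[$(*)$] Apart from curves in a thin collar of $\Gamma$ that are parallel to $\Gamma$ and oriented like it, the closed components of $\partial S$ in any one component of $R_\pm$ are parallel, coherently oriented and nonseparating.
\end{itemize}
\end{thrm}

\begin{lemma}\label{exist}
Suppose that $\Gamma$ meets every component of $\partial N$ and that $S$ satisfies $(*)$. After an isotopy of $S$, some form adapted to $\Gamma$ is positive on $\partial S$.
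\end{lemma}

\begin{proof}
On a collar $\Gamma\times[-1,1]$ with coordinates $(\theta,x)$, where $x<0$ in $R_+$, put $u=-x$. Extend $u$ over $\partial N$ without new zeros. Every component of $R_\pm$ has nonempty boundary, so $d\theta/|x|$ extends to a form $\sigma$ on $\partial N\setminus\Gamma$ with $\pm d\sigma>0$ on $\operatorname{int}R_\pm$. Then $\eta=|u|\sigma$ is adapted to $\Gamma$. It remains adapted if we add to $\sigma$ a closed form with compact support in $\partial N\setminus\Gamma$.

Tilt the strands of $\partial S$ that cross the collar so that $\theta$ increases along them. Place the curves parallel to $\Gamma$ on circles $x=\text{const}$. Now $\eta$ is positive on the part of $\partial S$ in the collar.

Let $c_1,\dots,c_k$ be the components of $\partial S\setminus\Gamma$ not contained in the collar. If $c_i$ is an arc, then $\int_{c_i}\sigma=+\infty$, since the integral diverges to $+\infty$ at both ends. By $(*)$, there is a closed form supported away from the collar that has period $1$ on every closed $c_i$. After adding a large multiple of it to $\sigma$, all the integrals $\int_{c_i}\sigma$ are positive. Consequently each $c_i$ carries a compactly supported function $h_i$ with $\sigma+dh_i>0$ on $c_i$. Extend $h_i$ to a function on $\partial N\setminus\Gamma$ with compact support missing the other components of $\partial S\setminus\Gamma$, and add $\sum dh_i$ to $\sigma$.
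\end{proof}

\begin{proof}[Proof of Theorem \ref{sutured}]
Take a sequence of decompositions as in Theorem \ref{gabai}. By Lemmas \ref{exist} and \ref{cut} and induction, every term has an adapted form, and hence has sutures on every boundary component. The last term is therefore $R\times I$ for a surface $R$ without closed components. We continue to decompose it along disks of the form $(\text{arc})\times I$, which satisfy $(*)$, until it is a union of $3$-balls with one suture each.

The theorem holds for such a ball, because $I\times B^3=B^4$ and the equator of the standard contact $S^3$ is convex with connected dividing set. Suppose that it holds for the decomposition $(N',\Gamma')$ of some term $(N,\Gamma)$ along $S$. Choose $\eta$ by Lemma \ref{exist}. By Lemma \ref{cut}, the cut form $\eta'$ is adapted to $\Gamma'$, so it is realized. Proposition \ref{glue} shows that $\eta$ is realized, and flexibility then gives the theorem for $(N,\Gamma)$.
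\end{proof}

\subsection{Knot exteriors}\label{exterior}

\begin{proof}[Proof of part (1) of the main theorem]
Let $\Sigma\subset M$ be a Seifert surface of minimal genus. Choose coordinates $(\theta,\varphi)\in(\R/\Z)^2$ on $\partial M$ so that the circles $\theta=\text{const}$ are meridians and $d\theta$ is positive on $\partial\Sigma$. Cut $M$ and the form $\eta=d\theta$ along $\Sigma$. The boundary of the resulting manifold $N$ consists of $\Sigma_+$, $\Sigma_-$ and an annulus. With the core $\Gamma$ of this annulus as its suture, $N$ is taut, because $M$ is irreducible and $\Sigma$ has minimal genus.

The cut form is adapted to $\Gamma$. To see this, write the annulus as $\partial\Sigma\times[0,L]$ and choose a function $\tilde u(x)$ with negative derivative that equals $e^{-x}$ near $0$ and $-e^{x-L}$ near $L$. Then $(d\theta,\tilde u)$ extends over $\Sigma_\pm$ after rescaling, as in Lemma \ref{cut}. By Theorem \ref{sutured} the cut form is realized, and by Proposition \ref{glue} so is $d\theta$.

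Thus $I\times M$ has a Weinstein structure in which $\{0\}\times\partial M$ has a neighborhood $(\R/\Z)^2\times(-\epsilon,\epsilon)$ with contact form $d\theta+y\,d\varphi$. The meridian $\{\theta=y=0\}$ is Legendrian, and its contact framing is the torus framing. Stabilize it $|m|-1$ times and attach a Weinstein $2$-handle along it, all within $|y|<\epsilon/2$. The handle has framing $m$, so the result is $C(K;m)$. The torus $T$ is isotopic to the tori $y=\text{const}$ in one of the two untouched layers $\epsilon/2<\pm y<\epsilon$. Lemma \ref{twist} finishes the proof.
\end{proof}

\section{The corks with \texorpdfstring{$m>0$}{m>0} are not Stein}\label{positive}

In this section $K$ is a nontrivial two-bridge knot and $m>0$. We assume that $W=C(K;m)$ has a Stein structure and derive a contradiction. The boundary $Y=\partial W$ is then a tight contact manifold. It contains two copies $M_\pm=\{\pm1\}\times M$ of the knot exterior, and these inherit opposite orientations.

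A bridge sphere for $K$ meets $M$ in a four-holed sphere $S$ with meridional boundary. As in \cite{HT85}, we identify $S$ with the quotient of $\R^2$, minus small disks around the points of $\Z^2$, by the group generated by the half-turns about these points. This group contains the translations by $2\Z^2$. The essential simple closed curves in $S$ are the images $c_t$ of straight lines of slope $t\in\Q\cup\{\infty\}$. The segments of slope $t$ between consecutive lattice points give two disjoint arcs in $S$, and every arc joining distinct boundary components is isotopic to one of these for a unique $t$. We write $\Delta(p/q,p'/q')=|pq'-p'q|$, and call two slopes \emph{neighbors} if $\Delta=1$.

On each side of $S$ there is a compressing disk in $M$ that separates the two strands of $K$. Since $K$ is a nontrivial knot, we may choose coordinates so that these disks are bounded by $c_\infty$ and $c_\tau$, with $0<\tau<1$. The curves $c_\infty,c_0,c_1$ split the four boundary components into pairs in the three possible ways. Exactly one of them has linking number $\pm2$ with $K$, and it is not $c_\infty$. After applying the reflection $t\mapsto1-t$ if necessary, we have
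\begin{equation}\label{linking}
\operatorname{lk}(c_1,K)=\pm2 .
\end{equation}

\subsection{Bounds on twisting}
View $S$ in either $M_+$ or $M_-$. For a curve $\delta\subset S$, framed by $S$, let $\tw(\delta)$ be the largest twisting of a Legendrian knot smoothly isotopic to $\delta$ in $Y$. Let $\mu$ be a component of $\partial S$.

\begin{lemma}\label{bounds}
We have $\tw(\mu)\le-2$, $\tw(c_1)\le-2$, and $\tw(c_t)\le-1$ for all $t$.
\end{lemma}

\begin{proof}
Let $\delta$ be a Legendrian representative of one of these curves, with twisting $k$. Attach a Weinstein $2$-handle to $W$ along $\delta$. By \cite{LM97}, the result embeds in a minimal complex surface $X$ of general type with $b_2^+>1$. Let $X'$ be the smooth blowup of $X$ at $m$ points on the core of the $m$-framed handle of $W$, with exceptional classes $E_1,\dots,E_m$.

We work modulo torsion. The Seiberg--Witten basic classes of $X'$ are $\pm K_X\pm E_1\pm\dots\pm E_m$, and $K_X^2>0$ (see \cite{GS99}). Reflection in the class of an embedded sphere of square $-1$ or $-2$ is induced by an orientation-preserving diffeomorphism \cite{FM88}, so it permutes the basic classes. This rules out two kinds of spheres in $X'$.

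\emph{(i) There is no sphere of square $-1$ in a class $A\in H_2(X)$.} Otherwise $K_X+2(K_X\cdot A)A=\pm K_X$. Since $K_X\cdot A$ is odd, the sign is negative. Then $K_X$ is a multiple of $A$, which contradicts $K_X^2>0$.

\emph{(ii) There is no sphere of square $-2$ in a class $B=A\pm2\sum E_i$ with $A\in H_2(X)$.} Otherwise, changing the sign of $E_1$ if necessary, we find a basic class $\kappa$ with $\kappa\cdot B\neq0$. This number is even. So the coefficient of $E_1$ in the reflected class $\kappa+(\kappa\cdot B)B$ has absolute value at least $3$, which is impossible.

If $\tw(\mu)\geq-1$, we can stabilize to get $\delta=\mu$ with $k=-m$. The cores of the two $2$-handles, joined by an annulus, form a sphere of square $m+k-1=-1$ in $X$. This contradicts (i).

Now let $\delta=c_t$, and let $\ell\in\{0,\pm2\}$ be its linking number with $K$. The blowups lower the framing of the $m$-framed handle to $0$. Hence in $X'$, parallel meridians bound disjoint parallel copies of the proper transform of its core. The curve $\delta$ cobounds a pair of pants in $S$ with two meridians. Capping off its three boundary components gives an embedded sphere of square $k-1$, in a class $A\pm\ell\sum E_i$ with $A\in H_2(X)$. If $\ell=0$ and $\tw(c_t)\geq0$, take $k=0$ to contradict (i). If $\ell=\pm2$ and $\tw(c_t)\geq-1$, take $k=-1$ to contradict (ii). Together with \eqref{linking}, this proves the lemma.
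\end{proof}

\subsection{Dividing sets on the bridge sphere}
Continue to work in one of $M_\pm$, and put $n=-\tw(\mu)\geq2$. Call a convex surface in $Y$ \emph{admissible} if it is smoothly isotopic to $S$ and its four boundary components are Legendrian with twisting $-n$. We use a chosen isotopy to identify it with $S$, and to carry along the two compressing disks.

Admissible surfaces exist. Take a Legendrian representative of $\mu$ with twisting $-n$. On the boundary of its standard neighborhood, the ruling curves that define the framing of $\mu$ also have twisting $-n$. Isotope $S$ so that its boundary consists of four of these curves, and make it convex.

\begin{lemma}\label{states}
The dividing set $\Gamma$ of an admissible surface consists of arcs joining distinct boundary components. These arcs have two or three slopes, which are pairwise neighbors. For each such slope $u$, the set $\Gamma$ contains the same number $x_u$ of copies of each of the two arcs of slope $u$, and $\sum x_u=2n$.
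\end{lemma}

\begin{proof}
Each boundary component carries $2n$ endpoints of $\Gamma$. If some arc were boundary-parallel, a curve parallel to that boundary component could be routed around an outermost such arc. It would meet $\Gamma$ in $2n-2>0$ points, and Legendrian realization would give $\tw(\mu)\geq-n+1$. So there are no boundary-parallel arcs, and consequently no boundary-parallel circles. There are no null-homotopic circles, by tightness. By Legendrian realization and Lemma \ref{bounds}, no $c_t$ can be disjoint from $\Gamma$. Hence $\Gamma$ has no circles at all.

Number the boundary components $1,\dots,4$. An essential arc from component $i$ to itself cuts off an annulus containing another component $j$. All $2n$ arcs starting on $j$ would then end on $i$, giving more than $2n$ endpoints there. So every arc joins distinct components.

Let $x_{ij}$ count the arcs from $i$ to $j$. Since all components carry equally many endpoints, $x_{12}=x_{34}$, $x_{13}=x_{24}$ and $x_{14}=x_{23}$. Disjoint arcs joining complementary pairs of components have the same slope. So each of the three pairings contributes at most one slope, with both of its arcs occurring equally often. Two such pairs of arcs are disjoint only if their slopes are neighbors. Finally, if only one slope $u$ occurred, then $c_u$ would miss $\Gamma$.
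\end{proof}

We call $x_u$ the \emph{weight} of $u$. We draw the lift of $\Gamma$ as families of parallel straight segments between lattice points. Its complementary regions are thin rectangles between parallel arcs, together with triangles (for three slopes) or parallelograms (for two slopes). A straight representative of $c_t$ meets $\Gamma$ minimally, in
\begin{equation}\label{count}
|c_t\cap\Gamma|=2\sum_u x_u\,\Delta(t,u)
\end{equation}
points.

\subsection{The bypass argument}
Let $t=\infty$ or $t=\tau$, and suppose that $|c_t\cap\Gamma|\geq4$. The compressing disk gives a bypass along a straight arc $\alpha$ of slope $t$. Pushing across it produces another admissible surface, whose dividing set $\Gamma'$ meets $c_t$ in fewer points.

Direct $\alpha$, and let $\gamma_1,\gamma_2,\gamma_3$ be the strands of $\Gamma$ that it meets, in order. Each has a left half and a right half with respect to $\alpha$. The set $\Gamma'$ is obtained by the following rule or by its mirror image:
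\begin{itemize}
\item[(R)] Join the right halves of $\gamma_1$ and $\gamma_2$, join the left halves of $\gamma_2$ and $\gamma_3$, and join the left half of $\gamma_1$ to the right half of $\gamma_3$.
\end{itemize}
The rule does not depend on the direction of $\alpha$. In our fixed planar picture, it depends only on the side from which the bypass is attached and on the orientation of the ambient manifold. Since $M_+$ and $M_-$ have opposite orientations, in one of them every bypass from the $c_\tau$ side obeys (R). \emph{From now on we work in that copy.}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\foreach \i in {1,2,3}{\draw (\i-1,-1)--(\i-1,1) node[above]{$\gamma_{\i}$};}
\draw[->,blue] (0,0)--(0.6,0);
\draw[blue] (0.6,0)--(2,0) node[right]{$\alpha$};
\draw[->] (3,0)--(4,0);
\begin{scope}[xshift=5cm]
\draw (0,-1) .. controls (0,-0.3) and (1,-0.3) .. (1,-1);
\draw (1,1) .. controls (1,0.3) and (2,0.3) .. (2,1);
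\draw (0,1) .. controls (0,0) and (0.3,0) .. (1,0) .. controls (1.7,0) and (2,0) .. (2,-1);
\end{scope}
\end{tikzpicture}
\caption{The bypass rule (R).}
\label{bypass}
\end{figure}

\begin{proof}[Proof of part (2) of the main theorem]
An admissible surface that minimizes $|c_\infty\cap\Gamma|$ has $|c_\infty\cap\Gamma|=2$. By \eqref{count}, its slopes are $\infty$ and an integer. In particular, there are admissible surfaces with no slope in the open interval $(0,1)$. Among all such surfaces, choose one that minimizes $|c_\tau\cap\Gamma|$. As $\tau$ is not a slope of $\Gamma$, this number is at least $4n$. So there is a bypass along a straight arc $\alpha$ of slope $\tau$, and by minimality
\begin{equation}\label{exit}
\text{$\Gamma'$ has a slope in $(0,1)$.}
\end{equation}
We show that this is incompatible with Lemma \ref{states} for $\Gamma'$.

The sides of any complementary region of $\Gamma$ are distinct arcs of $S$, so $\gamma_2$ differs from $\gamma_1$ and $\gamma_3$. If $\gamma_1=\gamma_3$, then the two regions adjacent to $\gamma_2$ share two sides. This happens only when both are parallelograms and $\gamma_1,\gamma_2$ are the two arcs of a slope of weight one. In particular, if $\alpha$ crosses a thin rectangle, then the three arcs are distinct, and (R) joins the two sides of the rectangle into a boundary-parallel arc. This is excluded. Hence $\alpha$ crosses no thin rectangle, and the slope of $\gamma_2$ has weight one.

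\emph{Case 1: $\Gamma$ has three slopes.} Let $w$ be the slope of $\gamma_2$. The two triangles adjacent to $\gamma_2$ form a quadrilateral with diagonal $\gamma_2$, having $\gamma_1$ and $\gamma_3$ among its sides. The new arcs of $\Gamma'$ lie in this quadrilateral, so each is parallel to a side or to a diagonal. The second diagonal has a slope $w'$ with $\Delta(w,w')=2$. It cannot occur, because $\Gamma'$ still contains the other arc of slope $w$. Thus every slope of $\Gamma'$ is a slope of $\Gamma$, contrary to \eqref{exit}.

\emph{Case 2: $\Gamma$ has two slopes.} The slope $v$ of $\gamma_2$ has weight $1$, and the other slope $u$ has weight $2n-1\geq3$. Some arcs of slope $u$ survive in $\Gamma'$, so by \eqref{exit} $u$ is a neighbor of a slope in $(0,1)$. All neighbors of such a slope lie in $[0,1]$, and $u\notin(0,1)$, so $u=0$ or $u=1$. By \eqref{count} we have $|c_u\cap\Gamma|=2$, so $\tw(c_u)\geq-1$. Lemma \ref{bounds} then forces $u=0$.

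As $v$ is a neighbor of $0$ outside $(0,1)$, we have $v=1/j$ for an integer $j\le1$. Apply the orientation-preserving shear $(X,Y)\mapsto(X-jY,Y)$. The lift of $\Gamma$ becomes the square grid, with horizontal edges of weight $2n-1$ and vertical edges of weight one. If $\tau=p/q$ with $0<p<q$, then $\alpha$ now has slope $p/(q-jp)>0$. Direct it up and to the right. It passes from a square $Q$ to the square $Q'$ on its right, across the vertical edge $\gamma_2$. There are three possibilities.
\begin{itemize}
\item The arc $\alpha$ starts on the bottom of $Q$. Then the right halves of $\gamma_1$ and $\gamma_2$ both run to the lower right corner of $Q$, and (R) joins them into a boundary-parallel arc.
\item The arc $\alpha$ ends on the top of $Q'$. Then the left halves of $\gamma_2$ and $\gamma_3$ both run to the upper left corner of $Q'$, and again (R) produces a boundary-parallel arc.
\item The arc $\alpha$ runs from the left side of $Q$ to the right side of $Q'$. These sides differ by the translation $(2,0)$, so $\gamma_1=\gamma_3$ in $S$, and $\alpha$ ends higher on this arc than it starts. Rule (R) joins the upper half of $\gamma_1$ to the lower half of $\gamma_3$. This closes up the subarc between the endpoints of $\alpha$ into a circle.
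\end{itemize}
Each outcome contradicts Lemma \ref{states}. Therefore $C(K;m)$ is not Stein, and the proof of the main theorem is complete.
\end{proof}

\section{Infinite families of contact corks and Stein fillings}\label{families}

In this section $C=C(1,1;-1)$. We give it the Weinstein structure of Section \ref{exterior}, built with $\Sigma$ the fiber of the figure-eight exterior $M$. We take $f$ to be a contactomorphism supported near $T$.

\subsection{Teng's corks}
We first recall the construction from \cite{Gom17b} and \cite[Section 2]{Ten26}. The manifold $M$ is obtained from $\Sigma\times S^1$ by surgeries on two nonseparating curves in different fibers, with coefficients $\pm1$ relative to the fibers. Correspondingly, $I\times M$ is obtained from $I\times\Sigma\times S^1$ by attaching two $2$-handles and deleting their cores, extended to the opposite ends by annuli.

Let $D$ be one of the deleted disks. The solid torus $D\times S^1\subset\partial C$ is a surgery solid torus in one of the ends $\{\pm1\}\times M$. Its core is isotopic to a nonseparating curve $a$ in a fiber, and its product framing differs from the fiber framing of $a$ by $\pm1$.

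Let $P$ be a pattern of winding number one whose satellite $P(U)$ of the unknot is unknotted. Teng's cork $C_P$ is obtained by deleting the standard disk for $P(U)$ from $D\times D^2$, in place of $D$ itself. Thus $C_P$ is the union of $C$ and $S^1\times B^3$ along $D\times S^1$. In the boundary of $S^1\times B^3$, presented with $P(U)$ as its dotted circle, this solid torus is a neighborhood of the $0$-framed axis $b$ of the pattern. Equivalently, $C_P$ is obtained from $C\,\natural\,(S^1\times B^3)$ by attaching a $2$-handle along $a\#b$ with the sum of the two product framings. The twist of $C_P$ is $f$.

\begin{proof}[Proof of part (a) of the corollary]
Teng's examples use Yasui's patterns $P_j$, $j\geq0$. The pattern $P_j$ and its axis form the symmetric link that defines the Mazur-type manifold $V_j$ of \cite[Section 3]{Yas17}, where $V_j$ is exhibited as a Stein handlebody with a $0$-framed $2$-handle. So $b$ has a Legendrian representative with $\tb(b)\geq1$.

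In the last application of Proposition \ref{glue} in Section \ref{exterior}, choose the form $\beta$ on $\Sigma$ so that $\beta|_a=0$. The surfaces $\Sigma\times\{0\}\times\{\pm\epsilon\}\subset\partial H$ are copies of the fiber in the two ends of $I\times M$, and the Liouville form restricts to $\beta$ on each. Hence $a$ is Legendrian, its contact framing is the fiber framing, and it misses the support of $f$. Relative to the product framing, $\tb(a)=\pm1$. Therefore
\[
\tb(a\#b)=\tb(a)+\tb(b)+1\geq1 .
\]
After stabilizing, we can build $C_P$ from $C$ by attaching Weinstein handles away from the support of $f$. So $f$ remains a contactomorphism.
\end{proof}

\subsection{Corks of higher rank}

\begin{proof}[Proof of part (b) of the corollary]
Tange \cite[Theorem 1]{Tan16} proved that the boundary sum of $n$ copies of $C$ is a $\Z^n$-cork: if $f_1,\dots,f_n$ are the twists of the summands, then $f_1^{k_1}\cdots f_n^{k_n}$ extends smoothly only when all $k_i=0$. Form the boundary sum using Weinstein $1$-handles attached away from the supports of the $f_i$. Then the $f_i$ are contactomorphisms with disjoint supports, so they generate the required action.
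\end{proof}

\subsection{Exotic contractible fillings}
The powers of $f$ already make $C$ into infinitely many Stein fillings that are distinct rel boundary. To make them absolutely distinct, we use the invertible cobordism method of Akbulut and Ruberman \cite{AR16}, which Gompf applied to his corks in the smooth setting \cite{Gom17b}. The additional point is that the cobordism can be taken to be Weinstein.

\begin{proof}[Proof of part (c) of the corollary]
Let $Y=\partial C$. Attach a Weinstein $1$-handle to a symplectic collar $[0,1]\times Y$, so that the new boundary is $Y\#(S^1\times S^2)$. Every knot in a closed orientable $3$-manifold is homotopic to one with hyperbolic complement \cite{Mye93}. Let $J$ be such a knot homotopic to $S^1\times\{\mathrm{pt}\}$. All but finitely many Dehn surgeries on $J$ are hyperbolic, by Thurston's theorem. So if we make $J$ Legendrian, stabilize it enough times and attach a Weinstein $2$-handle, we obtain a Weinstein cobordism $E$ from $Y$ to a contact manifold $(Y',\xi')$ with $Y'$ hyperbolic.

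Since $f$ is a contactomorphism, each
\[
U_k=C\cup_{f^k}E,\qquad k\in\Z,
\]
is a Weinstein, and hence a Stein, filling of $(Y',\xi')$. It is contractible, because $J$ generates the fundamental group of $C\,\natural\,(S^1\times B^3)$. In particular $Y'$ is a homology sphere. The $U_k$ are all homeomorphic, since $f$ extends to a homeomorphism of $C$ by Freedman's work \cite{Fre82}.

In the $5$-manifold $E\times I$, the $2$-handle is attached along a circle in a $4$-manifold, where homotopic circles are isotopic. So it cancels the $1$-handle. Passing to the boundary, we find that $E\cup_{Y'}(-E)$ is diffeomorphic to $[0,1]\times Y$ rel both ends. With $Z$ and $X_k$ as in Theorem \ref{gompf}, it follows that
\[
X_k\cong U_k\cup_{Y'}Z',\qquad\text{where } Z'=(-E)\cup_YZ \text{ does not depend on }k.
\]
Hence no two of the $U_k$ are diffeomorphic rel boundary.

The mapping class group of the closed hyperbolic manifold $Y'$ is finite, by Mostow rigidity and \cite{GMT03}. If diffeomorphisms $U_l\to U_k$ and $U_{l'}\to U_k$ restrict to the same mapping class of $Y'$, then $U_l$ and $U_{l'}$ are diffeomorphic rel boundary, and so $l=l'$. Thus each $U_k$ is diffeomorphic to only finitely many of the others, and the $U_k$ represent infinitely many diffeomorphism types.
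\end{proof}

\end{document}
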